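\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz,hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short count of the sum-free subsets of the square grid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghosal proved that $[n]^2$ has $2^{0.6n^2+O(n)}$ sum-free subsets, as conjectured
by Elsholtz and Rackham. We give a short, self-contained proof, which needs no
containers, removal lemma or stability theorem.
\end{abstract}

\section{Introduction}

A subset $S$ of an abelian group is called \emph{sum-free} if $p+q\notin S$ for
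all $p,q\in S$. Throughout, $[n]=\{1,\dots,n\}$.

\subsection{Sum-free subsets of $[n]$}

The largest sum-free subsets of $[n]$ have $\lceil n/2\rceil$ elements. Since
sum-freeness passes to subsets, $[n]$ has at least $2^{n/2}$ sum-free subsets.
Green \cite{Green04} and Sapozhenko \cite{Sap} independently showed that it has
$O(2^{n/2})$, confirming a conjecture of Cameron and Erd\H{o}s \cite{CE}.

\subsection{Sum-free sets in two dimensions}

Cameron \cite{Cam} observed that the stripe
\[
\{(x,y)\in[n]^2: 0.8n\leq x+y<1.6n\}
\]
is a sum-free set with $0.6n^2+O(n)$ points. Elsholtz and Rackham \cite{ER} proved
that it is largest possible up to the error term, and Liu, Wang, Wilkes and Yang
\cite{LWWY} proved the corresponding stability theorem. Elsholtz and Rackham also
conjectured that the subsets of the stripe give the right count of sum-free sets,
up to a factor $2^{O(n)}$. This was settled by Ghosal \cite{Gho}.

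\begin{theorem}[Ghosal]\label{main}
The grid $[n]^2$ has at most $2^{0.6n^2+O(n)}$ sum-free subsets.
\end{theorem}

Ghosal first reduces to sets lying near the stripe, by combining hypergraph
containers \cite{BMS,ST}, Green's removal lemma \cite{Green05} and the stability
theorem. These sets are then counted along triples of one-dimensional fibres. A
weighted sumset estimate, resting on a numerically evaluated recursion, gives an
error of $O(n\log n)$ in the exponent, and an analysis of height profiles reduces
it to $O(n)$.

We prove Theorem \ref{main} without any of these steps. We do not assume the
Elsholtz--Rackham theorem either: it is the case $D=0$ of Proposition \ref{robust}
below. The works we cite are cited for context and credit only.

\subsection{Higher dimensions}

The maximum density of a sum-free subset of $[n]^d$ was found by Lepsveridze and
Sun \cite{LS} for $d=3,4$, and by Keevash and Lim \cite{KL} for all $d$. We do not
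treat the counting problem for $d\geq3$.

\subsection{Proof strategy and organisation}

Theorem \ref{main} is a consequence of two independent statements, Propositions
\ref{counting} and \ref{robust}.

In Section \ref{sec:count}, we bound the number of independent sets in a
$3$-uniform hypergraph whose subsets of small maximum degree are small. The point
is that the vertices which can be added to a random independent set mostly have
small degree among themselves. We work within the occupancy method of Davies,
Jenssen, Perkins and Roberts \cite{DJPR}, which was applied to hypergraphs in
\cite{CPST}. Campos and Samotij \cite{CS} use the same random model to construct
containers.

In Section \ref{sec:robust}, we show that a subset of $[n]^2$ in which every point
takes part in at most $D$ solutions of $p+q=r$ has size at most $0.6n^2+O(n+D)$.
After trimming some rows, we find the required number of missing points with
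either a matching or a fractional matching. Pairing points by reflections and
translations is the basic device of \cite{ER,LWWY}. Triples of fibres are used in
\cite{Gho,LS,KL}, and the idea of weighting them by a coupling with uniform
marginals is from \cite{LS}.

\section{Counting independent sets}\label{sec:count}

In this section, $\cH$ is a $3$-uniform hypergraph on $N\geq1$ vertices in which
every pair of vertices lies in at most two edges. A vertex set is
\emph{independent} if it contains no edge. For a vertex set $P$, let $\Delta(P)$
be the maximum degree of the induced hypergraph $\cH[P]$, with
$\Delta(\emptyset)=0$. All implicit constants are absolute.

\begin{prop}\label{counting}
Suppose that $|P|\leq M+6\Delta(P)$ for every vertex set $P$. Then $\cH$ has at
most $2^{M+O(\sqrt N)}$ independent sets.
\end{prop}

\subsection{The hard-core model}

Let $Z(\lambda)=\sum_S\lambda^{|S|}$, where the sum is over independent sets. We
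wish to bound $Z(1)$. For $0<\lambda\leq1$, choose an independent set $S$ at random
with probability $\lambda^{|S|}/Z(\lambda)$, and put
\[
U=U(S)=\{v: S\cup\{v\}\text{ is independent}\}.
\]
For a fixed vertex $v$, the independent sets $S$ with $v\in U(S)$ come in pairs
$S_0$, $S_0\cup\{v\}$ with $v\notin S_0$. Hence
$\mathbb P(v\in S)=\frac{\lambda}{1+\lambda}\mathbb P(v\in U)$, and so
\begin{equation}\label{occupancy}
\frac{Z'(\lambda)}{Z(\lambda)}=\frac{\E|S|}{\lambda}=\frac{\E|U|}{1+\lambda}.
\end{equation}
Let $d(v)$ be the number of edges of $\cH[U]$ that contain $v$.

\begin{lemma}\label{switch}
For every vertex $v$, we have $\E[d(v)^2]=O(\lambda^{-4})$.
\end{lemma}

\begin{proof}
Call an ordered pair $(e,f)$ of edges through $v$ \emph{good} if
$(e\cup f)\setminus\{v\}$ is independent, and let $G$ be the number of good pairs
in $\cH[U]$. If $(e,f)$ is not good, then some edge
$g\subseteq(e\cup f)\setminus\{v\}$ contains $e\setminus\{v\}$ or
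$f\setminus\{v\}$. In the first case $e$ determines $g$, and $f$ is one of at most
two edges through $v$ and the third vertex of $g$. The second case is symmetric.
Thus $d(v)^2\leq G+4d(v)$, which gives $d(v)^2\leq2G+16$. It remains to bound
$\E G$.

Let $S$ be independent and let $(e,f)$ be a good pair with
$W=e\cup f\subseteq U(S)$. Let $X$ be the union of all edges having at least two
vertices in $W$. Then $W\subseteq X$ and $|X|\leq5+2\binom52=25$. Define
\[
S'=(S\setminus X)\cup(W\setminus\{v\}).
\]
Consider an edge inside $S'\cup\{v\}=(S\setminus X)\cup W$. It has at least two
vertices in $W$, because $S\cup\{u\}$ is independent for every $u\in W$. It
therefore lies in $X$, and hence in $W$.

This has two consequences. First, $S'$ is independent, as $(e,f)$ is good. Second,
$S'\cup\{v\}$ contains at most $\binom53=10$ edges, among them $e$ and $f$. So,
given $S'$, there are at most $100$ possibilities for $(e,f)$, and then at most
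$2^{25}$ for $S$, which agrees with $S'$ outside $X$. Finally, $|S'|\leq|S|+4$
gives $\lambda^{|S|}\leq\lambda^{-4}\lambda^{|S'|}$. Therefore
\[
\E G=\frac1{Z(\lambda)}\sum_{(S,e,f)}\lambda^{|S|}
\leq\frac{100\cdot2^{25}\lambda^{-4}}{Z(\lambda)}
\sum_{S'\text{ independent}}\lambda^{|S'|}=O(\lambda^{-4}).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{counting}}

\begin{proof}
For any $t>0$, the set $P=\{v\in U:d(v)\leq t\}$ has $\Delta(P)\leq t$, so
$|P|\leq M+6t$. By Lemma \ref{switch} and Markov's inequality,
$\E|U\setminus P|=O(N\lambda^{-4}t^{-2})$. Taking $t=N^{1/3}\lambda^{-4/3}$, we
obtain
\[
\E|U|\leq M+O(N^{1/3}\lambda^{-4/3}).
\]
We integrate \eqref{occupancy}, using this bound for $\lambda\geq N^{-1/2}$ and the
trivial bound $|U|\leq N$ otherwise. As $Z(0)=1$ and $M\geq0$,
\[
\ln Z(1)\leq\sqrt N+\int_0^1\frac{M\,d\lambda}{1+\lambda}
+O(N^{1/3})\int_{N^{-1/2}}^1\lambda^{-4/3}\,d\lambda
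=M\ln2+O(\sqrt N).\qedhere
\]
\end{proof}

\section{The size of almost sum-free sets}\label{sec:robust}

This section is devoted to the following robust form of the Elsholtz--Rackham
theorem.

\begin{prop}\label{robust}
Let $n=5m$, where $m\geq2$ is an integer, and let $D\geq0$. Suppose that
$P\subseteq[n]^2$ satisfies
\begin{equation}\label{hyp}
|P\cap(p-P)|\leq D\quad\text{and}\quad|P\cap(P-p)|\leq D
\qquad\text{for all }p\in P.
\end{equation}
Then $|P|\leq0.6n^2+2n+3D$.
\end{prop}

Let us first see how the main theorem follows.

\begin{proof}[Proof of Theorem \ref{main}]
Increasing $n$ by $O(1)$, we may assume that $n=5m$ with $m\geq2$. Let $\cH$ be the
hypergraph on $[n]^2$ whose edges are the triples $\{p,q,p+q\}$ with $p\neq q$.
Every sum-free set is independent in $\cH$. A pair $\{p,q\}$ lies in at most two
edges, since at most one of $p-q$ and $q-p$ belongs to $[n]^2$.

Let $p\in P\subseteq[n]^2$. Each $q\in P\cap(p-P)$ other than $p/2$ gives an edge
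$\{p,q,p-q\}$ of $\cH[P]$, and each $q\in P\cap(P-p)$ other than $p$ gives an edge
$\{p,q,p+q\}$. An edge arises from at most two values of $q$, so \eqref{hyp} holds
with $D=2\Delta(P)+1$. By Proposition \ref{robust}, we may apply Proposition
\ref{counting} with $N=n^2$ and $M=0.6n^2+2n+3$.
\end{proof}

From now on, fix $m$, $n$, $D$ and $P$ as in Proposition \ref{robust}. All
intervals are intervals of integers. The point $(x,y)$ lies in \emph{column} $x$
and \emph{row} $y$, and it is a \emph{hole} if it belongs to $[n]^2\setminus P$. We
must find $2mn-2n-3D$ holes, or about $2m$ per row. By \eqref{hyp}, for each
$p\in P$, all but at most $D$ of the pairs $\{q,q+p\}\subseteq[n]^2$ contain a
hole.

\subsection{Trimming the grid}

We begin by setting aside some top rows that already have their share of holes.

\begin{lemma}\label{trim}
There is an integer $b$ with $0\leq b\leq n$ such that:
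\begin{enumerate}[label=(\roman*)]
\item\label{t1} the rows above row $b$ contain at least $2m(n-b)-D$ holes;
\item\label{t2} every $(x,y)\in P$ with $x\leq m$ satisfies $2y>b$;
\item\label{t3} if $b>0$, then row $b$ contains more than $3m$ points of $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first find $b'$ satisfying \ref{t1} and \ref{t2}. If $P$ has no point in the
first $m$ columns, take $b'=n$. Otherwise, let $p=(x_0,y_0)$ be a lowest such
point, and let $b'$ be the remainder of $n$ on division by $2y_0$. Then \ref{t2}
holds. Cut the rows above row $b'$ into bands of $2y_0$ consecutive rows. In each
band, take the pairs $\{q,q+p\}$ with $q$ in the lower $y_0$ rows and the first
$4m$ columns. Altogether these are $2m(n-b')$ disjoint pairs above row $b'$, which
proves \ref{t1}.

Now let $b$ be the highest of the rows $1,\dots,b'$ with more than $3m$ points of
$P$, or $b=0$ if there is none. Each row in $(b,b']$ has at least $2m$ holes, so
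$b$ has all three properties.
\end{proof}

Fix such a $b$, let $Q=[n]\times[b]$, and let $h$ be the number of holes in $Q$. By
\ref{t1}, it suffices to prove that
\begin{equation}\label{goal}
h\geq2mb-2n-2D.
\end{equation}
This is trivial for $b=0$, so we assume $b\geq1$. There are two cases, according to
whether the following configuration is present.

\begin{definition}
Two points $(x_1,y_1),(x_2,y_2)\in P\cap Q$, possibly equal, form a \emph{low pair}
if $x_1+x_2\leq2m$ and $y_1+y_2\leq b$.
\end{definition}

\subsection{Sets with a low pair}

Let $T=\{z:(z,b)\in P\}$, so that $|T|>3m$ by \ref{t3}.

\begin{lemma}\label{low}
If there is a low pair, then \eqref{goal} holds.
\end{lemma}

\begin{proof}
Let $z\in T$. The reflection $q\mapsto(z,b)-q$ preserves the box
$B=[z-1]\times[b-1]$. By \eqref{hyp}, $P\cap B$ shares at most $D$ points with its
mirror image. So $B$ contains at least $(|B|-D)/2\geq(zb-2n-D)/2$ holes. If
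$z\geq4m$, this already gives \eqref{goal}. We may therefore assume that
$T\subseteq[4m]$.

Next, let $p=(x,y)\in P\cap Q$, and let $a$ be an integer such that
\[
0\leq a\leq n-z-x,\qquad\text{and either }2y\geq b\text{ or }a\leq x.
\]
Then the rectangle $R=(z,z+a]\times[b-y]$ and its translate $R+p$ lie in $Q$ and
are disjoint from each other and from $B$ (see Figure \ref{fig}). Together they
contain at least $a(b-y)-D$ holes. Adding the holes in $B$, we get
\begin{equation}\label{boxes}
2h+2n+3D\geq zb+2a(b-y)=(z+a)b+a(b-2y).
\end{equation}

Now take a low pair $p_1=(x_1,y_1)$, $p_2=(x_2,y_2)$ with $x_1\leq x_2$. As
$x_1\leq m$, property \ref{t2} gives $2y_1>b$. Hence $2y_2<b$, and \ref{t2} gives
$x_2>m$. Let $z_1=\max T$, and let $z_2$ be the least element of $T$ with
$z_2\geq n-2x_2$. It exists because $z_1>3m>n-2x_2$. Put
\[
a_1=3m+x_2-z_1,\qquad a_2=n-x_2-z_2.
\]
We have $a_1\geq0$, since $z_1\leq4m$ and $x_2>m$. Also $n-2x_2>0$, and every
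element of $T$ lies in $[1,n-2x_2)$ or in $[z_2,z_1]$. Thus
$3m<|T|\leq n-2x_2+z_1-z_2$, which says precisely that $a_2>a_1$.

Inequality \eqref{boxes} applies to $(z_1,p_1,a_1)$, because $x_1+x_2\leq2m$ gives
$a_1\leq n-z_1-x_1$, and $2y_1>b$. It applies to $(z_2,p_2,a_2)$, because
$a_2\leq x_2$ by the choice of $z_2$. We add the two inequalities. Since
$z_1+a_1+z_2+a_2=8m$ and $b-2y_2>0$,
\[
4h+4n+6D\geq8mb+a_1(b-2y_1)+a_2(b-2y_2)\geq8mb+2a_1(b-y_1-y_2)\geq8mb.
\]
This implies \eqref{goal}.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=4.2]
\fill[gray!20] (0,0) rectangle (0.6,1);
\draw (0.6,0)--(0.6,1);
\draw[fill=blue!15] (0.6,0) rectangle (0.9,0.3);
\draw[fill=blue!15] (0.7,0.7) rectangle (1,1);
\draw[thick] (0,0) rectangle (1,1);
\node at (0.3,0.45) {$B$};
\node at (0.75,0.15) {$R$};
\node at (0.85,0.85) {$R+p$};
\fill (0.6,1) circle (0.012) node[above] {$(z,b)$};
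\fill (0.1,0.7) circle (0.012) node[right] {$p$};
\end{tikzpicture}
\caption{The box $B$ is paired with itself, and $R$ is paired with $R+p$.}
\label{fig}
\end{figure}

\subsection{Sets with no low pair}

Here we use triples of columns $x$, $c$, $x+c$, indexed by the hexagon
\[
K=\{(x,c)\in\mathbb Z^2: 0<x<2m,\ \ 2m<c<4m,\ \ 3m<x+c<5m\}.
\]
The next lemma couples three uniform distributions subject to a linear relation.
Such couplings are well known \cite{WW}, and a continuous analogue of the weight
below occurs in optimal transport \cite{DGN}. What matters for us is that each
individual weight is at most $1/m$.

\begin{lemma}\label{hexagon}
There is a function $w:K\to[0,1/m]$ whose sum is $1$ over each nonempty subset of
$K$ obtained by fixing one of $x$, $c$ and $x+c$.
\end{lemma}

\begin{proof}
Let $r=m-1$. The substitution $(u_1,u_2,u_3)=(x-m,\,c-3m,\,4m-x-c)$ identifies $K$
with the integer triples that have sum zero and $\max_i|u_i|\leq r$. Define
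\[
w=\frac{\max_i|u_i|}{r(r+1)}\leq\frac1m.
\]
By symmetry, it is enough to sum over the triples with $u_1=u$, where
$0\leq u\leq r$. Then $u_2$ runs over $[-r,r-u]$. The maximum equals $u$ for the
$u+1$ values $u_2\in[-u,0]$. On each side of this interval, it takes each of the
values $u+1,\dots,r$ once. The numerators therefore sum to
$u(u+1)+2\sum_{j=u+1}^rj=r(r+1)$.
\end{proof}

\begin{lemma}\label{nolow}
If there is no low pair, then \eqref{goal} holds.
\end{lemma}

\begin{proof}
For $0<x<2m$, let $\ell(x)$ be the least $y\in[b]$ with $(x,y)\in P$, and let
$\ell(x)=b$ if there is none. Column $x$ has at least $\ell(x)-1$ holes in $Q$.

For each $(x,c)\in K$ and $y\in[b-\ell(x)]$, draw an arrow
\[
(c,y)\longrightarrow(c+x,\,y+\ell(x)),
\]
and give it \emph{step} $x$ and \emph{weight} $w(x,c)$. Both ends lie in $Q$, to
the right of column $2m$. The arrows of step $x$ have total weight $b-\ell(x)$. If
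there are any, then $(x,\ell(x))\in P$, so all but at most $D$ of them have a hole
at one end. As there are fewer than $2m$ steps and each weight is at most $1/m$,
the arrows that meet a hole have total weight at least
\begin{equation}\label{weight}
\sum_{0<x<2m}(b-\ell(x))-2D.
\end{equation}

We claim that the arrows meeting any one point $(c,y)$ have total weight at most
$1$. Let $A^+$ be the set of steps of the arrows leaving $(c,y)$, and $A^-$ the set
of steps of those entering it. In each direction, an arrow is determined by its
step. If $A^+$ or $A^-$ is empty, the claim follows from Lemma \ref{hexagon}.
Otherwise, let $x_1=\min A^+$ and $x_2=\min A^-$. Then $y+\ell(x_1)\leq b$ and
$y-\ell(x_2)\geq1$, so $\ell(x_1)+\ell(x_2)<b$. Since there is no low pair,
$x_1+x_2>2m$. By the definition of $K$, we have $A^+\subseteq[x_1,5m-c)$ and
$A^-\subseteq[x_2,c-2m)$. Hence
\[
|A^+|+|A^-|\leq3m-x_1-x_2<m.
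\]
Each weight is at most $1/m$, so the claim follows.

By the claim, \eqref{weight} is a lower bound for the number of holes in $Q$ to the
right of column $2m$. Adding the holes in the columns $x<2m$ gives
\[
h\geq(2m-1)(b-1)-2D\geq2mb-2n-2D.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{robust}]
Lemmas \ref{low} and \ref{nolow} establish \eqref{goal}. Together with Lemma
\ref{trim}\ref{t1}, this gives at least $2mn-2n-3D=0.4n^2-2n-3D$ holes.
\end{proof}

\end{document}
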